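# Flipping arrangements of pseudocircles without creating digons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner and Scheucher conjectured that any two simple, digon-free arrangements of $n$ pairwise crossing pseudocircles are joined by a sequence of triangle flips in which no digon appears. We prove this conjecture. More strongly, every simple arrangement of pairwise crossing pseudocircles can be flipped to a standard arrangement without ever creating a digon. Consequently, for every $d$, the arrangements with at most $d$ digons have a connected flip graph.

The proof develops the transversal argument that Arroyo, Richter and Sunohara used to extend drawings of complete graphs to arrangements of pseudocircles. They shift a curve, with one arc held fixed, until it crosses every member of an arrangement. We show that the transversals obtained by such shifts can be moved into one another, apart from an obstruction at digons.

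## 1. Introduction

Ringel's Homotopy Theorem [8] states that any two simple arrangements of $n$ pseudolines are related by triangle flips. Felsner and Scheucher [5] proposed two analogues for pseudocircles.

An *arrangement of pseudocircles* is a finite set of simple closed curves in the sphere, any two of which are disjoint or meet in exactly two points, both crossings. All our arrangements are *simple*: no point is on three members. An arrangement is *intersecting* if every two members cross. It divides the sphere into vertices, edges and faces. A face with two edges is a *digon* and a face with three edges is a *triangle*. To *flip* a triangle is to perform a Reidemeister III move on it.

We consider arrangements up to orientation-preserving homeomorphism; our results remain true if mirror images are also identified. The *flip graph* of a class of arrangements joins two of them when they differ by one flip.

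**Conjecture 1.1** (Felsner and Scheucher [5]). *For every $n$, the following classes have connected flip graphs:*

- **(1.1.1)** *the intersecting arrangements of $n$ pseudocircles; and*
- **(1.1.2)** *the digon-free intersecting arrangements of $n$ pseudocircles.*

Felsner and Scheucher checked small cases by computer and proved the corresponding statements for genuine circles. Alves Radtke, Felsner, Obenaus, Roch, Scheucher and Vogtenhuber [2] proved (1.1.1). Their flip sequences pass through arrangements with digons, and they left (1.1.2) open. To our knowledge it has remained open since.

Our main result contains both parts.

**Theorem 1.2.** *For all $n\ge3$ and $d\ge0$, the intersecting arrangements of $n$ pseudocircles having at most $d$ digons have a connected flip graph.*

Three pairwise crossing pseudocircles form one of two arrangements. In the terminology of [5], the triple is *Krupp* if, along each of its members, the crossings with the other two alternate. All eight faces are then triangles. Otherwise the triple is *NonKrupp*: the crossings alternate on none of the three members, and there are three digons and two triangles.

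A member of an intersecting arrangement is an *equator* if every triple containing it is Krupp. Arrangements with an equator are easily handled by Ringel's theorem, so Theorem 1.2 is a consequence of the following.

**Theorem 1.3.** *Every intersecting arrangement of $n\ge3$ pseudocircles can be transformed into one having an equator by a sequence of flips, none of which creates a digon.*

The proof is by induction on $n$. We move one member until it runs alongside another, and then treat the two as a single curve. There are two difficulties.

The first is that the moving curve must keep crossing all the others, and must not form a digon with any of them. Here we take our lead from Arroyo, Richter and Sunohara [3, Section 3]. Given two pseudocircles that share an arc and together meet every member of an arrangement, they shift one towards the other by Reidemeister moves, keeping the shared arc fixed, until it meets every member. This works because members cross each other: the curve cannot lose a member on one side while it still misses a member on the other.

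We use the same principle, but we need to compare all the ways of doing the shifting. Call a new pseudocircle *balanced* if every member of the arrangement has a vertex on each side of it. The digon-free case of what we prove is the following.

**Theorem 1.4.** *Let $x$ be a face of a digon-free intersecting arrangement with at least three members. Any two balanced pseudocircles through $x$ can be moved into each other by flips, remaining balanced and passing through $x$ throughout.*

The second difficulty is that the moving curve may be the only one crossing a lens between two others. It is then *pinned*: if it leaves the lens, a digon appears. The fixed arc of [3] accommodates one pin. We show that some member has at most one pin, using the proof of Grünbaum's digon conjecture [6] by Ackerman, Damásdi, Keszegh, Pinchasi and Raffay [1].

Section 2 collects facts about flips and sweeps. Section 3 treats balanced transversals, and Section 4 finds a member with at most one pin. Theorems 1.2 and 1.3 are proved in Section 5, and Section 6 has concluding remarks.

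## 2. Flips and sweeps

Let $A$ be an intersecting arrangement with at least three members, and let $d(A)$ denote its number of digons. Two members $a,b$ divide the sphere into four regions, whose closures are the *lenses* of $a$ and $b$. A digon is a lens met by no other member. We use the following facts without further reference.

- Any two lenses of $a$ and $b$ together contain all of $a$ or all of $b$. Hence $a$ and $b$ bound at most one digon, and no two digons share an edge.
- If $\{a,b,c\}$ is Krupp, then $c$ meets all four lenses of $a$ and $b$.
- A triangle is bounded by three different members, and shares no edge with a digon.

**Lemma 2.1.** *Let $\tau$ be a triangle of $A$, bounded by the triple $T$. Flipping $\tau$ changes $T$ from Krupp to NonKrupp or the reverse. Moreover:*

- **(2.1.1)** *the digons destroyed are those sharing a vertex with $\tau$, and if there is one, then $T$ is NonKrupp before the flip;*
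- **(2.1.2)** *the digons created arise precisely from the triangles sharing an edge with $\tau$, and if there is one, then $T$ is Krupp before the flip.*

*In particular, no flip both creates and destroys digons.*

**Proof.** On each member of $T$, the flip exchanges two consecutive crossings, one with each of the other two members. This changes the type of $T$.

The three faces sharing an edge with $\tau$ each lose an edge, the three sharing only a vertex with $\tau$ each gain one, and no other face changes size. A digon at a vertex of $\tau$ is bounded by two members of $T$ and missed by the third, so $T$ is NonKrupp. This gives (2.1.1). Applying it to the reverse flip gives (2.1.2). ∎

A *chord* of a closed disc is an arc with its ends on the boundary and its other points in the interior. Families of chords are always finite and in general position.

Ringel's theorem ([8]; see also [4, Section 6.4]) may be stated as follows. Any two families of chords with the same ends, in each of which every two chords cross exactly once, are related by flips and isotopy.

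**Lemma 2.2.** *Arrangements of $n\ge3$ pseudocircles having an equator are digon-free, and they have a connected flip graph.*

**Proof.** Let $E$ be an equator. Every pair of members lies in a Krupp triple, so there is no digon.

The crossings of $E$ with any two other members alternate along $E$. Thus the other members form, on each side of $E$, a family of $n-1$ chords that pairwise cross exactly once and join opposite points among the $2n-2$ vertices of $E$. By Ringel's theorem, we can flip each of the two families to a fixed one. These flips keep $E$ an equator. ∎

We need this consequence of the sweeping theorem of Snoeyink and Hershberger.

**Theorem 2.3** ([9]). *Let $\gamma$ be a member of an arrangement of at least two pseudocircles, not necessarily intersecting. If $\gamma$ crosses every other member, then each side of $\gamma$ contains a digon or a triangle having an edge on $\gamma$.*

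We call that edge the *base* of the digon or triangle. The next two lemmas let us control where the base is.

**Lemma 2.4.** *Let a disc $\Delta$ contain a nonempty family of chords, pairwise crossing at most twice. Let $p\in\partial\Delta$ not be an end of a chord. Then some face is a digon or triangle with a base in $\partial\Delta\setminus\{p\}$.*

**Proof.** First disregard $p$. Close up the chords in the complementary disc so that two of the added arcs cross once if their ends alternate, and are disjoint otherwise. Together with $\partial\Delta$, this gives an arrangement of pseudocircles. By Theorem 2.3, $\Delta$ contains a digon or triangle with a base in $\partial\Delta$.

Suppose every such base contains $p$. Glue two copies of $\Delta$ along short boundary arcs around $p$. The two faces at $p$ merge into a face with at least four edges, and the other faces are unchanged. The resulting disc contradicts the first paragraph. ∎

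**Lemma 2.5.** *Let a rectangle contain a family of chords, each joining the bottom to the top, pairwise crossing at most twice. If some two chords cross, then some face is a triangle with its base in the bottom and its other two edges in chords.*

**Proof.** An uncrossed chord cannot enter such a triangle, so we may delete the uncrossed chords.

Stand the rectangle on the boundary line of a half-plane, regarded as a disc. Extend the chords from the top by disjoint nested arcs that turn to the right and descend to the boundary line. Call the descending parts *legs*. Add a chord $h$ that starts on the boundary line to the left of the rectangle, runs along its top, crosses all the legs, and ends to the right of them. Then $h$ crosses each extended chord twice. Put $p$ between the outermost leg and the right end of $h$.

Consider the faces along the boundary line. The face outside $h$ and the faces between consecutive legs are quadrilaterals. The faces immediately to the left of the first chord and to the right of the last have at least four edges, because those chords are crossed below $h$.

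The face given by Lemma 2.4 therefore has its base between two consecutive bottom ends. Every chord is crossed below $h$, so this face is a triangle inside the rectangle. ∎

## 3. Balanced transversals

Throughout this section, $B$ is an intersecting arrangement with at least three members and $x$ is a face of $B$. *Vertex* and *member* refer to $B$. Each member has at least four vertices.

A *rooted curve* is an oriented simple closed curve $\gamma$ such that $B+\gamma$ is an arrangement of pseudocircles, together with a point of $\gamma$ in the interior of $x$, its *root*. The curve $\gamma$ may miss some members. Its left side is its *inside*. We identify two rooted curves if one can be deformed into the other through rooted curves.

**Definition 3.1.** Let $\gamma$ be a rooted curve and $c$ a member.

- **(3.1.1)** $\gamma$ is *low for $c$* if no vertex of $c$ is inside $\gamma$, and *high for $c$* if no vertex of $c$ is outside $\gamma$. It is *low*, or *high*, if it is so for some member.
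- **(3.1.2)** $\gamma$ is *balanced* if it is neither low nor high.
- **(3.1.3)** $\gamma$ *hooks $c$ at $v$* if $v$ is the only vertex of $c$ on one side of $\gamma$, and one of the two arcs into which $c$ cuts $\gamma$ has exactly one further crossing.

A balanced curve crosses every member and bounds no digon of $B+\gamma$. A curve that hooks $c$ at $v$ crosses both edges of $c$ at $v$, and so meets all four faces at $v$.

Since every other member shares two vertices with $c$, we have the following form of the principle from [3].

**Observation 3.2.** *If some member has at most one vertex inside $\gamma$, then $\gamma$ is not high. If some member has at most one vertex outside $\gamma$, then $\gamma$ is not low.*

A *flip of $\gamma$* pushes $\gamma$ across a triangle of $B+\gamma$ whose base is on $\gamma$ and avoids the root. The vertex opposite the base, the *apex*, changes sides.

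A *finger* is an arc outside $\gamma$ that joins a point of $\gamma$ other than the root to an edge of a member $c$ disjoint from $\gamma$, and otherwise avoids $B+\gamma$. To *catch* $c$ is to push $\gamma$ along a finger and just across $c$. This is a Reidemeister II move.

An *outward move* is a catch, or a flip across a triangle outside $\gamma$. The *weight* of $\gamma$ is the number of vertices inside it plus the number of members it crosses. Each outward move raises the weight by one. By Observation 3.2, an outward move never takes a low curve to a high one.

Let $o$ denote the rooted curve whose closed inside lies in the interior of $x$.

**Lemma 3.3.** *Every low curve admits an outward move. Every curve that is not high is obtained from $o$ by outward moves, through curves that are not high.*

**Proof.** Let $F$ be a side of $\gamma$ that meets some member. We claim that $F$ contains one of the following:

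1. a digon or triangle of $B+\gamma$ with a base on $\gamma$ that avoids the root; or
2. an arc from a non-root point of $\gamma$ to an edge of a member lying entirely in $F$, otherwise avoiding $B+\gamma$.

If no member crosses $\gamma$, then (2) holds. Otherwise, apply Lemma 2.4 to the chords of $F$ formed by the members that cross $\gamma$, with $p$ the root. If no other member enters the resulting digon or triangle, then (1) holds. If one does, then the face of $B+\gamma$ along the base is incident with a member that misses $\gamma$, and (2) holds.

Let $\gamma$ be low and let $F$ be its outside. A digon in $F$ based on $\gamma$ would make $\gamma$ high. Hence there is an outward move.

Now let $\gamma$ be not high and let $F$ be its inside. Then (2) is impossible. As long as $F$ meets a member, we can therefore pull $\gamma$ inwards across a triangle or a digon. This reverses an outward move, lowers the weight, and leaves the curve not high. The process ends at $o$. ∎

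Call two balanced curves *connected* if one is obtained from the other by flips through balanced rooted curves. Call them *equivalent* if they are connected, or if each is connected to a balanced curve that hooks a member at a vertex of a digon of $B$. This is an equivalence relation.

**Theorem 3.4.** *Any two balanced rooted curves are equivalent.*

When $B$ is digon-free, this is Theorem 1.4. The proof is a confluence argument in the manner of Newman [7].

**Proof.** For balanced $\gamma$, let $\kappa(\gamma)$ be its equivalence class. We extend $\kappa$ to low curves so that

$$\kappa(\gamma)=\kappa(\gamma')\ \text{ whenever an outward move takes }\gamma\text{ to }\gamma'\text{ and neither is high.}\tag{$*$}$$

By Lemma 3.3, every balanced curve then has the value $\kappa(o)$, which proves the theorem.

If $\gamma$ is balanced, then $(*)$ holds, since the move is a flip and $\gamma'$ is balanced. For low curves we use downward induction on the weight.

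Let $\gamma$ be low. Assume that $\kappa$ is defined, and $(*)$ holds, for all curves of greater weight that are not high. By Lemma 3.3, $\gamma$ admits an outward move. It suffices to prove that $\kappa(\gamma_1)=\kappa(\gamma_2)$ for the results $\gamma_1,\gamma_2$ of any two outward moves, for we can then give $\gamma$ this common value.

Say that the two moves *commute* if they take place in disjoint parts of the sphere and do not catch the same member. Performing both then gives a curve $\gamma_{12}$ that is one outward move from each of $\gamma_1$ and $\gamma_2$. If $\gamma_{12}$ is not high, then $(*)$ gives $\kappa(\gamma_1)=\kappa(\gamma_{12})=\kappa(\gamma_2)$.

**Claim 1.** *The values agree if one move is a flip and the other is a catch.*

*Proof.* The triangle is not incident with any member that misses $\gamma$, so the finger is disjoint from it. The moves therefore commute. Only one vertex changes sides, so $\gamma_{12}$ is not high, by Observation 3.2. □

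**Claim 2.** *The values agree if both moves are flips.*

*Proof.* Let the two triangles be different, with apexes $v_1$ and $v_2$. If $v_1=v_2$, then at least three of the four edges at this vertex lead directly to $\gamma$. Some member then has only this vertex outside $\gamma$, contradicting Observation 3.2.

Thus $v_1\ne v_2$. Triangles sharing an end of their bases would share the outside edge at that end, and hence their apex. So the triangles are disjoint and the moves commute. We may assume that $\gamma_{12}$ is high, say for $c'$.

Let $\gamma$ be low for $c$. Only $v_1$ and $v_2$ change sides, so $c\ne c'$ and $c\cap c'=\{v_1,v_2\}$. The arc of $c$ inside $\gamma$ contains no vertex, so it lies in an edge $e$ of $B$. The two triangles show that the ends of $e$ are $v_1$ and $v_2$. These are also the only vertices of $c'$ outside $\gamma$, so they are joined by an edge $e'$ of $c'$ that lies outside $\gamma$. Hence $e\cup e'$ bounds a digon $y$ of $B$.

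The curve $\gamma$ crosses $e$ twice and misses $e'$. One of the two arcs into which $c$ cuts $\gamma$ therefore lies in $y$ and has no further crossing. The flip at $v_i$ gives this arc exactly one crossing, with $c'$, and makes $v_i$ the only inside vertex of $c$. So $\gamma_i$ hooks $c$ at $v_i$.

Moreover, $c$ has one vertex inside $\gamma_i$ and $c'$ has one vertex outside it. By Observation 3.2, $\gamma_i$ is balanced. Thus $\gamma_1$ and $\gamma_2$ are equivalent. □

**Claim 3.** *The values agree if both moves are catches.*

*Proof.* Let the fingers be $f_1$ and $f_2$, in general position. Suppose they cross. Follow alongside $f_1$ from $\gamma$ up to its first crossing with $f_2$, and then alongside $f_2$ to its end. This gives a finger that is disjoint from $f_2$ and has fewer crossings with $f_1$ than $f_2$ has. By induction on the number of crossings, we may assume that $f_1$ and $f_2$ are disjoint.

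If they catch different members, then the moves commute and $\gamma_{12}$ is low. So suppose both catch $c$.

The fingers cut the annulus between $\gamma$ and $c$ into two rectangles, each with its bottom on $\gamma$ and its top on $c$. Let $\Lambda$ be the one whose bottom avoids the root. The other members meet $\Lambda$ in chords that avoid the fingers.

No chord has both ends on the bottom, since its member would otherwise be completed inside $\gamma$ and would miss $c$. Each chord is therefore a *rung*, joining the bottom to the top, or an *arch*, with both ends on the top. A member containing an arch is completed on the far side of $c$, and so misses $\gamma$.

Suppose first that there is an arch or that two rungs cross. Choose a face $\Phi$ of the family of rungs as follows. If two rungs cross, let $\Phi$ be a triangle given by Lemma 2.5. Otherwise, let $\Phi$ be a face entered by an arch. In both cases $\Phi$ has an edge in the bottom.

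If an arch enters $\Phi$, then some finger in $\Phi$ ends on an arch. If not, then $\Phi$ is a triangle of $B+\gamma$ that can be flipped. Either way, there is an outward move within $\Lambda$ that commutes with both catches. Let $\gamma_3$ be its result. All the curves produced by these moves are low for $c$, so $\kappa(\gamma_1)=\kappa(\gamma_3)=\kappa(\gamma_2)$.

It remains to consider the case that $\Lambda$ contains only pairwise disjoint rungs. They cut $\Lambda$ into a row of cells. All fingers from the bottom to the top of one cell give the same rooted curve, so it suffices to compare neighbouring cells.

Let $v$ be the top end of the rung between two such cells. After a catch in either cell, there is an outward flip with apex $v$, and the two flips produce the same curve $\gamma^*$. Since $v$ is the only vertex of $c$ inside $\gamma^*$, this curve is not high. By $(*)$, both catches have the value $\kappa(\gamma^*)$. □

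The three claims complete the induction. ∎

**Corollary 3.5.** *Every balanced rooted curve is connected to one that hooks a member at a vertex of $x$ or at a vertex of a digon of $B$.*

**Proof.** By Theorem 3.4, it suffices to construct one balanced rooted curve that hooks a member at a vertex of $x$. Let $v$ be a vertex of $x$, and let $c$ be a member through $v$.

One open side $X$ of $c$ contains a vertex of every other member. If not, some member $a$ has no vertex in one open side, and some member $b$ has none in the other. If $a\ne b$, they cannot cross. If $a=b$, it crosses no member other than $c$. Both are impossible.

Let $\gamma$ run close to $c$ within $X$, except that it crosses $c$ just before $v$ and crosses back just after $v$. Then $\gamma$ hooks $c$ at $v$. In particular it meets $x$, where we root it.

One side of $\gamma$ contains $v$ and all vertices in $X$. The other side contains the remaining vertices of $c$. Every member has a vertex in each of these two sets, so $\gamma$ is balanced. ∎

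## 4. Pins

Let $C$ be a member of an intersecting arrangement $A$. A *pin of $C$* is a lens of two other members $a,b$ such that:

- $C$ meets the lens and no further member does; and
- each arc of $C$ in the lens joins $a$ to $b$.

The members $a,b$ are the *sides* of the pin, and $\{a,b,C\}$ is its *triple*. A pin of $C$ is a digon of $A-C$.

The pin is *single* or *double* according as it contains one or two arcs of $C$. Along the side $a$, its vertices are consecutive crossings with $b,C,b$ in the single case, and with $b,C,C,b$ in the double case. So the triple of a single pin is Krupp, and that of a double pin is NonKrupp.

We will use the following theorem, conjectured by Grünbaum [6].

**Theorem 4.1** (Ackerman et al. [1]). *A simple intersecting arrangement of $n\ge3$ pseudocircles has at most $2n-2$ digons.*

**Lemma 4.2.** *In an intersecting arrangement $A$ of $n\ge4$ pseudocircles, some member has at most one pin.*

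**Proof.** Suppose every member has at least two pins, so that there are at least $2n$ pins. We convert pins into digons and contradict Theorem 4.1.

**Claim 1.** *Pins with different triples are disjoint.*

*Proof.* Let $L$ and $L'$ be intersecting pins with different triples. Every face in a pin has edges on all three members of its triple, so $L$ and $L'$ share no face.

Suppose they share a boundary edge, on a common side $a$. If the ends of this edge are crossings with two different members, then those members and $a$ form the triple of both pins. Otherwise it is the middle edge of two sequences of the form $b,C,C,b$, and these sequences coincide. Both cases contradict the choice of $L$ and $L'$.

Hence $L$ and $L'$ meet only at corners, and are opposite lenses of the same pair $a,b$. Their boundaries cover $a\cup b$, so $n=4$. If $L$ is a pin of $C$, then $C$ misses $L'$, and so $C$ meets $a\cup b$ only in $L$.

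Any pin of $C$ has $a$ or $b$ as a side, and therefore shares an edge of $A-C$ with $L$. Distinct digons of $A-C$ share no edge. So $L$ is the only pin of $C$, a contradiction. □

Call a Krupp triple $\{a,b,c\}$ a *braid with middle $b$* if it has exactly three pins, one for each of its members, and every other member of $A$ crosses it in the cyclic order $a,b,c,c,b,a$.

**Claim 2.** *If a triple is not a braid, then flips in a small neighbourhood of its pins turn all these pins into digons.*

*Proof.* Suppose the triple has a double pin of $C$, with sides $a,b$. A second pin of this triple would be double and would belong to $a$ or $b$, say $b$. Then $a$ would contain both $b,C,C,b$ and $C,b,b,C$ as sequences of consecutive crossings, forcing $n=3$. So the pin is unique. Moving one of its corners across both arcs of $C$ takes two flips and makes it a digon.

Now suppose the triple is Krupp. Its eight faces are the vertices of a cube, in which the three edge directions correspond to the three members. The pins are the cube edges both of whose ends are faces of $A$.

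If all the pins contain a common face, flip that face. By (2.1.2), each pin becomes a digon. Otherwise, since the cube is bipartite, two pins are disjoint edges of the cube.

Every further member of $A$ traces a closed walk in the cube that avoids the four ends of these edges and uses each direction exactly twice. If the two edges are parallel, then the remaining four vertices form either a square or two disjoint edges, and there is no such walk.

So the edges are not parallel. Up to symmetry they are $\{010,011\}$ and $\{001,101\}$, and the remaining vertices induce the path $000,100,110,111$. Every further member traverses this path once in each direction. The pins are thus the three edges of the path $010,011,001,101$, and the triple is a braid. □

**Claim 3.** *The middle $b$ of a braid $\{a,b,c\}$ is not a side of any pin with a different triple.*

*Proof.* Every lens of $b$ and $a$ is met by $c$, and every lens of $b$ and $c$ is met by $a$. So consider a pin with sides $b$ and $u$, where $u\notin\{a,c\}$.

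Its boundary arc on $u$ contains both crossings of $u$ with $a$, or both with $c$; say with $a$. It is then a double pin of $a$, so the two crossings of $a$ with $b$ are consecutive on $b$. This is impossible, since $\{a,b,c\}$ is Krupp. □

Let $M$ be the set of middles of braids, and let $k=|M|$. By Claim 3, each member of $M$ lies in just one braid and is a side of exactly two pins.

We also have $n-k\ge3$. This is clear if $k=0$. Otherwise, let $\{a,b,c\}$ be a braid with middle $b$, so that $a,c\notin M$, and let $u$ be a fourth member. If $u\in M$, then its braid is not $\{a,u,c\}$, because $b$ meets every lens of $a$ and $c$. So either $u$ or a member of its braid is a third member outside $M$.

By Claim 1, we can perform the flips of Claim 2 independently for all triples that are not braids. Do so, and then delete $M$. Every pin with no side in $M$ has become a digon; in a braid, this is the pin of the deleted middle.

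We obtain an intersecting arrangement of $n-k\ge3$ pseudocircles with at least $2n-2k$ digons, contradicting Theorem 4.1. ∎

## 5. Proof of Theorem 1.3

Let $B$ be an intersecting arrangement with at least three members. Let $c\in B$, and let $e,f$ be distinct edges of $c$. Write $B[c;e,f]$ for the arrangement obtained by replacing $c$ with two close parallel *strands* that cross each other once at the middle of $e$ and once at the middle of $f$.

**Lemma 5.1.** *With this notation:*

- **(5.1.1)** *$d(B[c;e,f])$ is the number of digons of $B$ having neither $e$ nor $f$ as an edge;*
- **(5.1.2)** *replacing $f$ with a neighbouring edge of $c$ other than $e$ is a flip, and likewise for $e$;*
- **(5.1.3)** *if $B'$ arises from $B$ by flipping a triangle having neither $e$ nor $f$ as an edge, then one or two flips take $B[c;e,f]$ to $B'[c;e,f]$, and the intermediate arrangement, if any, has no more digons than the maximum for these two;*
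- **(5.1.4)** *if $B$ has an equator, then so does $B[c;e,f]$, for a suitable choice of $e$ and $f$.*

**Proof.** The faces between the strands are triangles and quadrilaterals. Every other face corresponds to a face of $B$, with one extra vertex for each of $e,f$ on its boundary. This proves (5.1.1). Flipping one of the triangles between the strands gives (5.1.2).

For (5.1.3), one flip suffices if $c$ does not bound the triangle. Otherwise, move the two strands across the opposite vertex one after the other. The two flipped triples are both Krupp or both NonKrupp. By Lemma 2.1, the number of digons changes monotonically.

For (5.1.4), let $E$ be an equator of $B$. If $c\ne E$, choose $e$ and $f$ on different sides of $E$; then $E$ remains an equator. If $c=E$, choose $e$ and $f$ opposite each other on $E$, so that they separate the two crossings of $E$ with each other member. Then both strands are equators. ∎

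**Lemma 5.2.** *Suppose a balanced curve $\gamma$ hooks $c$ at $v$. Then flips transform $B+\gamma$ into $B[c;e,f]$, where $e,f$ are the edges of $c$ at $v$. The moving curve remains balanced and hooks $c$ at $v$ throughout.*

**Proof.** The root plays no role here. Orient $\gamma$ so that $v$ is the only vertex of $c$ inside it. The two crossings of $\gamma$ and $c$ cut each of these curves into a *short* arc, with exactly one further crossing, and a *long* arc. Let $\Lambda$ be the lens bounded by the long arcs. It lies outside $\gamma$. Regard its arc on $\gamma$ as the bottom and its arc on $c$ as the top.

A member with a chord of $\Lambda$ from bottom to bottom would have to cross $c$ twice on the short arc of $c$. A member with a chord from top to top would have to cross $\gamma$ twice on the short arc of $\gamma$. Both are impossible, so all chords join the bottom to the top.

While two chords cross, Lemma 2.5 gives an outward flip in $\Lambda$. This flip preserves the hook. The new curve is not low, since it has gained an inside vertex, and it is not high, by Observation 3.2. When no crossings remain in $\Lambda$, the two long arcs are parallel and the arrangement is $B[c;e,f]$. ∎

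**Proof of Theorem 1.3.** Let $A$ be an intersecting arrangement of $n$ pseudocircles, and put $d=d(A)$. We use induction on $n$ and, for fixed $n$, on $d$. If $n=3$, then $A$ is Krupp, or becomes Krupp after one flip. So let $n\ge4$.

Call a sequence of flips starting at $A$ *admissible* if every arrangement in it has at most $d$ digons.

Suppose an admissible sequence reaches an arrangement with fewer than $d$ digons, and stop at the first such arrangement. The number of digons has never increased, so by Lemma 2.1 no digon has been created. Induction on $d$ finishes the proof.

We may therefore assume that

$$\text{every arrangement in every admissible sequence has exactly } d \text{ digons.}\tag{$\dagger$}$$

By Lemma 2.1, admissible sequences then neither create nor destroy digons. It suffices to find one that reaches an arrangement with an equator.

By Lemma 4.2, some member $C$ has at most one pin. Put $B=A-C$. Root $C$ in the interior of its pin if it has one, and otherwise at any point not on $B$. Let $x$ be the face of $B$ containing the root. Reversing the orientation if necessary, we may assume that $C$ is not high.

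**Claim 1.** *An admissible sequence reaches $B+\gamma$, where $\gamma$ is a balanced rooted curve meeting no digon of $B$ other than, possibly, $x$.*

*Proof.* Start with $\gamma=C$. We maintain that $\gamma$ crosses every member of $B$, is not high, and has no pin other than $x$.

If $\gamma$ is low, Lemma 3.3 gives an outward move. It is a flip, across a triangle $\tau$ say, and the new curve is not high.

Suppose this flip creates a digon. By (2.1.2), a triangle $\tau'$ shares an edge with $\tau$. If that edge is not the base of $\tau$, then $\tau'$ becomes a digon based on the new curve and outside it, making that curve high. If the edge is the base, then $\tau\cup\tau'$ is a single pin of $\gamma$. This pin must be $x$, so the base contains the root. Both cases are impossible. Hence the flip is admissible.

Now let $y$ be a digon of $B$ that is not a pin of $\gamma$. Either $\gamma$ misses $y$, or $\gamma$ enters and leaves $y$ through the same edge, cutting off a digon of $B+\gamma$. If the apex of $\tau$ were a vertex of $y$, the new curve would cross each edge of $y$ exactly once. This would destroy a digon of $B+\gamma$, contrary to $(\dagger)$. So the flip does not affect $y$, and no new pin arises.

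The weight increases at each step, so we reach a balanced curve. It bounds no digon. Hence each digon of $B$ that it meets is a pin, and is therefore $x$. □

It follows that $d(B)=d+1$ if $x$ is a digon, and $d(B)=d$ otherwise. For any balanced curve $\gamma'$, the digons of $B+\gamma'$ are the digons of $B$ that $\gamma'$ misses. Consequently:

- if $\gamma'$ meets $x$, then $d(B+\gamma')\le d$; and
- if $\gamma'$ also meets a digon of $B$ other than $x$, then $d(B+\gamma')<d$.

**Claim 2.** *An admissible sequence reaches some $B[c;e,f]$ in which $e$ is an edge of $x$.*

*Proof.* Apply Corollary 3.5 to the curve of Claim 1. By the first point above, the resulting flips are admissible. They lead to a balanced curve that hooks a member $c$ at a vertex $v$ of $x$ or of a digon.

This curve meets every face at $v$. By the second point above and $(\dagger)$, $v$ is a vertex of $x$.

Now apply Lemma 5.2. The moving curve stays balanced and continues to meet $x$, so these flips are also admissible. One of the two edges of $c$ at $v$ is an edge of $x$; call it $e$. □

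By induction on $n$, there is a sequence of flips $B=B_0,B_1,\dots,B_r$ that creates no digon and ends in an arrangement with an equator. In particular, $d(B_i)\le d+1$ for every $i$.

We extend our admissible sequence so that it reaches, for each $i$ in turn, an arrangement $B_i[c;e,f]$ satisfying

$$d(B_i)\le d\quad\text{or}\quad e\text{ is an edge of a digon of }B_i.\tag{$\ddagger$}$$

By (5.1.1), any such arrangement has at most $d$ digons, whatever the choice of $f$. Claim 2 gives the case $i=0$.

Let $\tau$ be the triangle flipped in passing from $B_i$ to $B_{i+1}$. The member $c$ has at least four edges, at most one of which is on $\tau$.

- If $d(B_i)\le d$, use (5.1.2) to move both $e$ and $f$ off $\tau$.
- If $d(B_i)=d+1$, then $e$ is an edge of a digon, so it is not on $\tau$. Keep $e$ fixed and use (5.1.2) to move $f$ off $\tau$.

In both cases $(\ddagger)$ is maintained. Now apply (5.1.3) to reach $B_{i+1}[c;e,f]$. If $d(B_{i+1})=d+1$, then the flip of $\tau$ destroyed no digon, so $e$ is still an edge of a digon. Thus $(\ddagger)$ holds for $i+1$, and by (5.1.3) the step is admissible.

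Finally, $B_r$ is digon-free by Lemma 2.2. By (5.1.1) and (5.1.2), we can move $e$ and $f$ admissibly to any two distinct edges of $c$. By (5.1.4), a suitable choice gives an arrangement with an equator. ∎

**Proof of Theorem 1.2.** By Theorem 1.3, each arrangement with at most $d$ digons is joined, within that class, to an arrangement with an equator. By Lemma 2.2, any two arrangements with equators are joined through digon-free arrangements. ∎

## 6. Conclusion

Taking $d=0$ in Theorem 1.2 proves (1.1.2). Taking $d\ge2n-2$ recovers (1.1.1), first proved in [2]. In particular, a search by flips that starts from one digon-free intersecting arrangement, and discards every arrangement with a digon, finds all digon-free intersecting arrangements of that size.

The flip graph of all intersecting arrangements has diameter $\Theta(n^3)$ [2]. Our confluence argument does not give a polynomial bound for the digon-free graph.

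**Question 1.** Does the flip graph of digon-free intersecting arrangements of $n$ pseudocircles have diameter $O(n^3)$?

Lemma 4.2 uses nearly the full strength of Theorem 4.1: it needs fewer than $2n$ digons, and the theorem gives $2n-2$.

**Question 2.** Is there a direct proof that some member of every intersecting arrangement of at least four pseudocircles has at most one pin?

## References

[1] E. Ackerman, G. Damásdi, B. Keszegh, R. Pinchasi and R. Raffay, The maximum number of digons formed by pairwise intersecting pseudocircles, *Proc. 41st International Symposium on Computational Geometry (SoCG)*, 2025.

[2] Y. Alves Radtke, S. Felsner, J. Obenaus, S. Roch, M. Scheucher and B. Vogtenhuber, Flip graph connectivity for arrangements of pseudolines and pseudocircles, *Proc. ACM–SIAM Symposium on Discrete Algorithms (SODA)*, 2024.

[3] A. Arroyo, R. B. Richter and M. Sunohara, Extending drawings of complete graphs into arrangements of pseudocircles, *SIAM J. Discrete Math.* 35 (2021); arXiv:2001.06053.

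[4] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[5] S. Felsner and M. Scheucher, Arrangements of pseudocircles: on circularizability, *Discrete Comput. Geom.* 64 (2020), 776–813.

[6] B. Grünbaum, *Arrangements and Spreads*, CBMS Regional Conference Series in Mathematics 10, American Mathematical Society, 1972.

[7] M. H. A. Newman, On theories with a combinatorial definition of "equivalence", *Ann. of Math.* 43 (1942), 223–243.

[8] G. Ringel, Über Geraden in allgemeiner Lage, *Elem. Math.* 12 (1957), 75–82.

[9] J. Snoeyink and J. Hershberger, Sweeping arrangements of curves, in *Discrete and Computational Geometry: Papers from the DIMACS Special Year*, DIMACS Series 6, American Mathematical Society, 1991, 309–349.
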